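\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\MM}{{\mathcal M}_{0,b}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Lq}{L^q(0,T;W^{1,q}_0(D))}

\begin{document}

\title{Parabolic obstacle problem with measure data\\
and monotonicity of penalty potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klimsiak and Rozkosz on
existence, uniqueness and penalization for semilinear parabolic
equations with soft measure data and two measurable barriers. It
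rests on one pointwise inequality, which shows that the potentials of
the two penalty terms increase with both penalization parameters and
control the distance between penalized solutions. No result on
backward stochastic differential equations or optimal stopping is
used.
\end{abstract}

\section{Introduction}

Let $D$ be a bounded open subset of $\BR^d$, $d\ge2$, with arbitrary
boundary, let $D_T=(0,T]\times D$, and let
\[
A_t=\frac12\sum_{i,j=1}^d\frac{\partial}{\partial x_j}
\Big(a_{ij}(t,x)\frac{\partial}{\partial x_i}\Big),
\]
where $a$ is measurable and symmetric, with eigenvalues in
$[\Lambda^{-1},\Lambda]$. The data of our problem are a bounded
measure $\mu$ on $D_T$ which is soft (that is, vanishes on sets of
zero parabolic capacity), functions $\varphi\in L^1(D)$ and
$f:D_T\times\BR\to\BR$, and measurable barriers $h_1\le h_2$ with
values in $[-\infty,+\infty]$. Writing $f_u=f(\cdot,u)$, one looks for
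a function $u$ with $h_1\le u\le h_2$ and a bounded soft measure $\nu$
such that
\begin{equation}\label{eq:pde}
\left\{\begin{array}{l}
\partial_tu+A_tu=-f_u-\mu-\nu,\smallskip\\
u(T,\cdot)=\varphi,\quad u(t,\cdot)_{|\partial D}=0,\quad t\in(0,T),
\end{array}\right.
\end{equation}
where $\nu^+$ acts only when $u$ meets $h_1$, and $\nu^-$ only when
$u$ meets $h_2$.

For regular barriers and square integrable data we refer to
\cite{BL}. One irregular barrier was treated in \cite{MP,Pierre} for
linear equations, and \cite{Kl:SPA,Kl:PA} deal with semilinear
equations with $L^2$ data. Measure data were reached by Klimsiak and
Rozkosz \cite{KR}. They express the minimality of $\nu$ along the
paths of the diffusion generated by $A_t$, as in \cite{PX,Kl:SPA}.
Assuming that $f$ is monotone and that the barriers are separated by a
solution of a linear problem, they prove that the solution exists, is
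unique and is the limit of penalized solutions. Their proof starts
from the theory of doubly reflected backward stochastic differential
equations (BSDEs) developed in \cite{Kl:BSM}. Such an equation is
solved for each starting point, the solutions are shown to come from
one function and one measure, and the barriers are imposed one after
the other. The later extension to semi-Dirichlet forms \cite{Kl:JEE}
also rests on reflected BSDEs.

Our aim is to prove the main theorem of \cite{KR}, in both its
one-barrier and its two-barrier form, by a direct argument. Let
$u_{n,m}$ solve (\ref{eq:pde}) with $\nu$ replaced by
\[
n(u_{n,m}-h_1)^--m(u_{n,m}-h_2)^+,
\]
and let $U_{n,m}$, $V_{n,m}$ be the Green potentials of these two
terms. The functions $u_{n,m}$ move in opposite directions as $n$ and
$m$ grow. The potentials do not: for nonincreasing $f$ and $n\le n'$,
$m\le m'$,
\begin{equation}\label{eq:idea}
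(u_{n',m'}-u_{n,m})^+\le U_{n',m'}-U_{n,m},\qquad
(u_{n,m}-u_{n',m'})^+\le V_{n',m'}-V_{n,m}.
\end{equation}
So $U_{n,m}$ and $V_{n,m}$ increase in both parameters, and as soon as
they are bounded, $\{u_{n,m}\}$ is pointwise Cauchy. The limits of the
two potentials are the potentials of $\nu^+$ and $\nu^-$, and the
minimality of $\nu$ follows from (\ref{eq:idea}) by a short stopping
argument. We obtain (\ref{eq:idea}) from Proposition \ref{stw:key},
which is an application of Tanaka's formula. The same proposition
bounds the potentials, controls the nonlinear term, shows that the two
limit measures are mutually singular, and solves the semilinear
equation without barriers.

Several ingredients have a history. Describing a two-sided problem by
two supermartingales built by monotone iteration goes back to Bismut
\cite{Bismut}; see also \cite{KQR}. Penalization with two parameters,
sent to infinity in succession, is used in \cite{PX,Kl:BSM}.
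Proposition \ref{stw:key} refines the absorption estimate of Brezis
and Strauss \cite{BS}, pointwise forms of which appear in
\cite{KR:JFA,KR}. Localization by stopping times for quasi-integrable
nonlinearities is in the spirit of \cite{KR:JFA}. The stopping time in
Proposition \ref{stw:min} is Maingueneau's \cite{Ma}, and the
level-set estimates in Proposition \ref{stw:lin} follow
\cite{BoG,BBGGPV}. What we have not seen elsewhere is
(\ref{eq:idea}) and its use in place of the theory of reflected
equations.

Apart from standard stochastic calculus, the results we quote are
(P1)--(P5) in Section \ref{sec2} and the existence of renormalized
solutions of the linear problem. None of them involves a barrier or a
nonlinear term.

\section{Preliminaries}\label{sec2}

We write $m_1$ for the Lebesgue measure in $(t,x)$ and identify
$g\in L^1(D_T)$ with the measure $g\cdot m_1$. The bounded soft
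measures on $D_T$ form the space $\MM$, with positive cone $\MM^+$ and
total variation norm $\|\cdot\|$. Weak convergence of measures is
tested against bounded continuous functions on $D_T$. The abbreviation
q.e.\ means outside a set of zero parabolic capacity. We put
$T_k(y)=(-k)\vee(y\wedge k)$, and $\WW$ is the space of
$w\in L^2(0,T;H^1_0(D))$ with $\partial_tw\in L^2(0,T;H^{-1}(D))$.

\subsection{Diffusions and potentials}

Extend $a$ by the identity matrix and let $(X,P_z)$, $z=(s,x)$, be the
diffusion generated by $A_t$. Let $\zeta=\inf\{t\ge0:X_{s+t}\notin
D\}$ and $\zeta_T=\zeta\wedge(T-s)$. We work with the process
$\bX_t=(s+t,X_{s+t})$ on $(0,\infty)\times D$, killed at $\zeta$, and
with the augmented filtration $\{\FF_t\}$ of $X_{s+\cdot}$. Functions
on $D_T$ are taken to vanish elsewhere, including at the cemetery. Let
$p_D$ be the transition density of $X$ killed on leaving $D$, let
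$Q_h\psi(z)=E_z\psi(\bX_h)$, and put
\begin{gather*}
\hat Q_h\psi(t,y)=\one_{\{h<t\}}\int_Dp_D(t-h,x,t,y)\psi(t-h,x)\,dx,\\
R\gamma(s,x)=\int_{(s,T]\times D}p_D(s,x,t,y)\,d\gamma(t,y),\qquad
\hat R\psi=\int_0^\infty\hat Q_h\psi\,dh .
\end{gather*}
By Fubini's theorem,
\begin{equation}\label{eq:dual}
\int_{D_T}\psi\,R\gamma\,dm_1=\int_{D_T}\hat R\psi\,d\gamma .
\end{equation}
We use the following classical facts.

\begin{enumerate}
\item[(P1)] (See \cite{Aronson}.) The semigroups $Q_h$ and $\hat Q_h$
are sub-Markovian. In particular
$\|R\gamma(s,\cdot)\|_{L^1(D)}\le\|\gamma\|$. By the Gaussian upper
bound, $\hat Q_h\eta\to\eta$ uniformly on $D_T$ as $h\searrow0$ if
$\eta\in C_c(D_T)$. For bounded $g,\psi$ the functions $w=Rg$ and
$\eta=\hat R\psi$ are bounded, continuous on $D_T$, belong to $\WW$
and solve
\[
\partial_tw+A_tw=-g,\quad w(T)=0,\qquad
\partial_t\eta-A_t\eta=\psi,\quad\eta(0)=0.
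\]
(To pass from smooth to arbitrary $D$, exhaust $D$ by smooth open
sets. The exit times increase to $\zeta$, and the weak solutions
converge weakly in $L^2(0,T;H^1_0(D))$.)

\item[(P2)] (See \cite[Chapter II]{BG}, \cite{Oshima}.) A Borel set
has zero capacity iff it is polar for $\bX$. A function $w\ge0$ is
excessive if $Q_hw\nearrow w$ as $h\searrow0$; an example is $R\gamma$
with $\gamma\ge0$. Minima and increasing limits of excessive functions
are excessive. An a.e.\ inequality between excessive functions holds
everywhere, since the resolvent of $\bX$ has a density.
\end{enumerate}

For a Borel function $u$ on $D_T$, path properties refer to the killed
process, as they do in the proofs in \cite{KR}, and are required for
q.e.\ $z$. Following \cite{Kl:SPA}, we call $u$ quasi-c\`adl\`ag
(quasi-continuous) if $u(\bX)$ is $P_z$-a.s.\ c\`adl\`ag (continuous)
on $[0,T-s]\cap[0,\zeta)$. We say that $u$ is of class (FD) if $u(\bX)$
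is of class (D), and that $u$ is quasi-integrable if
$\int_0^{\zeta_T}|u(\bX_t)|\,dt<\infty$ a.s. We write
$u\in\mathcal{FD}^q$ if $u$ is quasi-c\`adl\`ag and
$E_z\sup_t|u(\bX_t)|^q<\infty$, and $u\in FM^q$ if
$E_z(\int_0^{\zeta_T}|u(\bX_t)|^2dt)^{q/2}<\infty$. Finally,
$u\in\mathcal T^{0,1}_2$ if $T_k(u)\in L^2(0,T;H^1_0(D))$ for all
$k>0$, and then $\nabla u$ is defined by
$\nabla T_k(u)=\one_{\{|u|<k\}}\nabla u$.

\subsection{Soft measures and additive functionals}

\begin{enumerate}
\item[(P3)] (Revuz correspondence; see \cite{Revuz},
\cite[Chapter 6]{Oshima}.) To each $\gamma\in\MM$ corresponds a
natural additive functional $A^\gamma$, constant after $\zeta_T$ and
continuous at $\zeta$, such that $E_zA^\gamma_\infty=R\gamma(z)$ and
$E_zA^{|\gamma|}_\infty<\infty$ q.e. The map $\gamma\mapsto A^\gamma$
is linear and positive, and $A^g_t=\int_0^tg(\bX_r)\,dr$ for
$g\in L^1(D_T)$. For q.e.\ $z$ the process $R\gamma(\bX)$ is
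c\`adl\`ag, and by the Markov property
\begin{equation}\label{eq:doob}
R\gamma(\bX_t)=E_z(A^\gamma_\infty\,|\,\FF_t)-A^\gamma_t,\quad t\ge0.
\end{equation}

\item[(P4)] (Meyer's theorem and Revuz's formula; see \cite{Meyer},
\cite[Section IV.4]{BG}, \cite{Revuz}.) Let $w$ be excessive and zero
off $D_T$. Suppose that for q.e.\ $z$ we have $w(z)<\infty$ and
$E_zw(\bX_{\sigma_k})\to0$ whenever stopping times $\sigma_k$ increase
to a limit $\ge\zeta$. Then $w$ is the potential of a positive natural
additive functional, and $w=R\alpha$, where $\alpha$ is its Revuz
measure. This is a positive $\sigma$-finite measure on $D_T$ charging
no polar set. (The quoted theorems are applied after a polar set has
been removed from the state space.)

\item[(P5)] (See \cite{Lejay}.) All $\{\FF_t\}$-martingales are
continuous.
\end{enumerate}

\begin{lm}\label{lm:mass}
Let $\beta\in\MM^+$.
\begin{enumerate}
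\item[\rm(i)] If $\alpha$ is a positive $\sigma$-finite measure on
$D_T$ and $R\alpha\le R\beta$ a.e., then $\|\alpha\|\le\|\beta\|$.
\item[\rm(ii)] If $\alpha_n\in\MM^+$, $R\alpha_n\le R\beta$ and
$R\alpha_n\to R\beta$ a.e., then $\alpha_n\to\beta$ weakly. In
particular, $R$ is injective on $\MM$.
\item[\rm(iii)] If $w$ is excessive and $w\le R\beta$, then
$w=R\alpha$ for some $\alpha\in\MM^+$.
\end{enumerate}
\end{lm}
\begin{proof}
For bounded $\eta$ put $\psi_k=k(\eta-\hat Q_{1/k}\eta)$ and
$\eta_k=\hat R\psi_k=k\int_0^{1/k}\hat Q_h\eta\,dh$. If $\eta=1$, then
$\psi_k\ge0$ and $\eta_k\nearrow1$, so (i) follows from
(\ref{eq:dual}). If $\eta\in C_c(D_T)$, then $\eta_k\to\eta$
uniformly, and by (i) and (\ref{eq:dual}),
\[
\Big|\int\eta\,d(\alpha_n-\beta)\Big|\le2\|\beta\|\,\|\eta-\eta_k\|_\infty
+\|\psi_k\|_\infty\|R\alpha_n-R\beta\|_{L^1}.
\]
Hence $\alpha_n\to\beta$ vaguely. As $\|\alpha_n\|\le\|\beta\|$, the
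convergence is weak. In (iii),
$E_zw(\bX_{\sigma_k})\le E_z(A^\beta_\infty-A^\beta_{\sigma_k})\to0$
for $\sigma_k$ as in (P4). So $w=R\alpha$, and $\alpha$ is bounded by
(i).
\end{proof}

\section{Comparison of potentials}

We begin with a form of Kato's inequality.

\begin{lm}\label{lm:kato}
Let $\gamma\in\MM$, $w=R\gamma$, $Y=w(\bX)$ and
$I_t=\one_{\{Y_{t-}>0\}}$. Then
\[
w^+(z)\le E_z\int_0^\infty I_t\,dA^\gamma_t\quad\mbox{for q.e. }z.
\]
\end{lm}
\begin{proof}
By (\ref{eq:doob}), $Y=M-A^\gamma$ with $M$ a martingale, and $Y$ is
of class (D). By the Tanaka--Meyer formula
\cite[Section IV.7]{Protter}, $Y^+_t\ge Y_0^++\int_0^tI\,dY$. If
$\sigma_k\nearrow\infty$ localizes $\int I\,dM$, we get
$w^+(z)\le E_zY^+_{\sigma_k}+E_z\int_0^{\sigma_k}I\,dA^\gamma$. Let
$k\to\infty$ and recall that $Y_t=0$ for $t\ge T$.
\end{proof}

The next proposition is the basis of the paper.

\begin{stw}\label{stw:key}
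Let $f,g:D_T\times\BR\to\BR$ be measurable and nonincreasing in the
last variable, and let $\mu\in\MM$, $\alpha,\beta\in\MM^+$. Suppose
that $f_u,g_u,f_v\in L^1(D_T)$,
\[
u=R(\mu+f_u+g_u),\qquad v=R(\mu+f_v+\alpha-\beta)\quad\mbox{q.e.},
\]
and that $g_v^+\le\alpha$, $g_v^-\le\beta$ as measures. Then q.e.,
\begin{align}
(v-u)^++R(f_u-f_v)^+&\le R\alpha-Rg_u^+,\label{eq:key1}\\
(u-v)^++R(f_v-f_u)^+&\le R\beta-Rg_u^-.\label{eq:key2}
\end{align}
\end{stw}
\begin{proof}
Apply Lemma \ref{lm:kato} to $w=u-v$:
\[
w^+(z)\le E_z\int I\,dA^{f_u-f_v}+E_z\int I\,d(A^{g_u^+}-A^\alpha)
+E_z\int I\,d(A^\beta-A^{g_u^-}).
\]
We have $I_t=\one_{\{u>v\}}(\bX_t)$ for all but countably many $t$.
Since $f$ is nonincreasing, the first term equals
$-R(f_v-f_u)^+(z)$. On $\{u>v\}$ we have $g_u^+\le g_v^+$, so
$I\,dA^{g_u^+}\le I\,dA^\alpha$ and the second term is nonpositive. On
$\{u\le v\}$ we have $g_u^-\le g_v^-$, so
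$(1-I)\,dA^{g_u^-}\le(1-I)\,dA^\beta$. Hence the third term can only
increase when $I$ is replaced by $1$. This proves (\ref{eq:key2}).
Changing all signs gives (\ref{eq:key1}).
\end{proof}

\section{Cauchy-Dirichlet problem}

Consider first the linear problem
\begin{equation}\label{eq:lin}
\partial_tw+A_tw=-\lambda,\quad w(T,\cdot)=\phi,\quad
w(t,\cdot)_{|\partial D}=0,
\end{equation}
with $\lambda\in\MM$ and $\phi\in L^1(D)$. A set $\{T\}\times B$ is
polar iff $B$ is Lebesgue null. Thus $\delta_T\otimes\phi\in\MM$, and
the part of $\lambda$ on $\{T\}\times D$ has a density, which is
understood to be added to $\phi$. We use renormalized solutions in the
form given in \cite[Section 4]{PPP}. These are the functions
$w\in L^1(D_T)\cap\mathcal T^{0,1}_2$ for which there are soft measures
$\lambda_k$ with $\|\lambda_k\|\to0$ such that
\begin{align}
&\int_0^T\langle\partial_t\eta,T_k(w)\rangle\,dt
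+\frac12\int_{D_T}a\nabla T_k(w)\cdot\nabla\eta\,dm_1\nonumber\\
&\qquad=\int\eta\,d(\lambda+\lambda_k)+\int_DT_k(\phi)\eta(T)\,dx
\label{eq:ren}
\end{align}
for all bounded $\eta\in\WW$ with $\eta(0)=0$, taken in their
quasi-continuous versions. It is proved in \cite{PPP} that such a
solution exists and that the notion agrees with that of \cite{DPP},
which is the one used in \cite{KR}. By \cite{DP} it also agrees with
that of an entropy solution.

\begin{stw}\label{stw:lin}
Let $\gamma,\gamma_n\in\MM$ and $1\le q<\frac{d+2}{d+1}$.
\begin{enumerate}
\item[\rm(i)] A function $w$ is a renormalized solution of
{\rm(\ref{eq:lin})} iff $w=R(\lambda+\delta_T\otimes\phi)$ a.e.
\item[\rm(ii)] The function $w=R\gamma$ is of class {\rm(FD)} and
belongs to $\mathcal T^{0,1}_2\cap\Lq$. Moreover,
$w\in\mathcal{FD}^r$ and $\nabla w\in FM^r$ for $r\in(0,1)$.
\item[\rm(iii)] If $\sup_n\|\gamma_n\|<\infty$ and $R\gamma_n\to0$
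a.e., then $R\gamma_n\to0$ in $\Lq$.
\end{enumerate}
\end{stw}
\begin{proof}
(i) For $\eta=\hat R\psi$ with bounded $\psi$, the left-hand side of
(\ref{eq:ren}) is $\int\psi T_k(w)\,dm_1$. Letting $k\to\infty$ and
using (\ref{eq:dual}) we get $w=R(\lambda+\delta_T\otimes\phi)$ a.e.
The converse follows because a renormalized solution exists.

(ii) We first show that $w\in\mathcal T^{0,1}_2$ and
\begin{equation}\label{eq:en}
R(|\nabla T_k(w)|^2)\le2\Lambda k\,R|\gamma|,\qquad
\int_{D_T}|\nabla T_k(w)|^2\,dm_1\le2\Lambda k\|\gamma\|.
\end{equation}
The second inequality follows from the first by Lemma
\ref{lm:mass}(i). Suppose that $\gamma=g$ is a bounded function. Let
$\psi\ge0$ be bounded, $\eta=\hat R\psi$ and
$\Theta_k(y)=\int_0^yT_k$. Test the equation for $w$ with $T_k(w)\eta$
and the equation for $\eta$ with $\Theta_k(w)$, and add. The time
derivatives combine into the derivative of $\int_D\Theta_k(w)\eta\,dx$,
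which is a function vanishing at $0$ and $T$. The terms containing
$\nabla\eta$ cancel. What remains is
\[
\frac12\int\eta\,a\nabla T_k(w)\cdot\nabla T_k(w)\,dm_1
+\int\psi\,\Theta_k(w)\,dm_1=\int\eta\,T_k(w)g\,dm_1 .
\]
Hence
\begin{equation}\label{eq:en2}
\int\hat R\psi\,|\nabla T_k(w)|^2\,dm_1
\le2\Lambda k\int\psi\,R|\gamma|\,dm_1,
\end{equation}
which gives (\ref{eq:en}) by (\ref{eq:dual}) and (P2). For general
$\gamma$ put $w_{j,\pm}=j\wedge R\gamma^\pm$ and
$g_{j,\pm}=j(w_{j,\pm}-Q_{1/j}w_{j,\pm})$. The functions $g_{j,\pm}$
are bounded and nonnegative, and
$Rg_{j,\pm}=j\int_0^{1/j}Q_hw_{j,\pm}\,dh\nearrow R\gamma^\pm$. So
$g_j=g_{j,+}-g_{j,-}$ satisfies $Rg_j\to w$ a.e.\ and
$R|g_j|\le R|\gamma|$. By the case already treated, $T_k(Rg_j)$ is
bounded in $L^2(0,T;H^1_0(D))$, and so converges weakly to $T_k(w)$.
Lower semicontinuity yields (\ref{eq:en2}), and hence (\ref{eq:en}).

Let $C$ denote constants depending only on $d$, $\Lambda$ and a bound
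for $\|\gamma\|$. By the Gagliardo--Nirenberg inequality, (P1) and
(\ref{eq:en}),
\[
\int|T_k(w)|^{2+2/d}\,dm_1\le C\sup_s\|w(s,\cdot)\|_{L^1(D)}^{2/d}
\int|\nabla T_k(w)|^2\,dm_1\le Ck,
\]
so $m_1(|w|\ge k)\le Ck^{-1-2/d}$. Also, for $l>0$,
\begin{equation}\label{eq:split}
m_1(|\nabla w|>l)\le m_1(|w|\ge k)+Ckl^{-2}.
\end{equation}
The choice $k=l^{d/(d+1)}$ gives
\begin{equation}\label{eq:weak}
m_1(|\nabla w|>l)\le Cl^{-(d+2)/(d+1)}.
\end{equation}
Therefore $\nabla w\in L^q(D_T)$ and $T_k(w)\to w$ in $\Lq$.

The process $|w(\bX)|$ is dominated by $R|\gamma|(\bX)$, a
supermartingale of class (D). The maximal inequality and
(\ref{eq:en}) give, for q.e.\ $z$ and all $k>0$,
\begin{gather*}
P_z\big(\sup_t|w(\bX_t)|\ge k\big)\le k^{-1}R|\gamma|(z),\\
P_z\Big(\int_0^{\zeta_T}|\nabla w(\bX_t)|^2dt>k^2\Big)
\le P_z\big(\sup_t|w(\bX_t)|\ge k\big)+2\Lambda k^{-1}R|\gamma|(z).
\end{gather*}
This proves the remaining assertions of (ii).

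(iii) Apply (\ref{eq:split}) to $R\gamma_n$, and let $n\to\infty$ and
then $k\to0$. This shows that $\nabla R\gamma_n\to0$ in measure. Now
use (\ref{eq:weak}), Vitali's theorem and Poincar\'e's inequality.
\end{proof}

We turn to the semilinear problem. We keep the labels of \cite{KR},
whose condition (H2) concerns dependence on $\nabla u$ and is empty for
(\ref{eq:pde}).
\begin{enumerate}
\item[(H1)] $f(z,y)$ is measurable in $z$, and continuous in $y$ for
a.e.\ $z$.
\item[(H3)] For some $\kappa\in\BR$, $y\mapsto f(z,y)-\kappa y$ is
nonincreasing for a.e.\ $z$.
\item[(H4)] $f(\cdot,0)\in L^1(D_T)$, $\mu\in\MM$ and
$\varphi\in L^1(D)$.
\item[(H5)] $\sup_{|y|\le r}|f(\cdot,y)|$ is quasi-integrable for
every $r>0$.
\end{enumerate}
Changing $f$ on a null set of $z$, we may assume that it is Borel and
that (H1), (H3) hold for all $z$. A renormalized solution of
(\ref{eq:pde}) is a function $u$ with $f_u\in L^1(D_T)$ which is a
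renormalized solution of (\ref{eq:lin}) with $\lambda=f_u+\mu+\nu$ and
$\phi=\varphi$. By Proposition \ref{stw:lin}(i), it has a version such
that for q.e.\ $z=(s,x)\in D_T$,
\begin{equation}\label{eq:FK}
u(z)=E_z\Big(\one_{\{\zeta>T-s\}}\varphi(X_T)
+\int_0^{\zeta_T}f_u(\bX_t)\,dt+A^\mu_{\zeta_T}+A^\nu_{\zeta_T}\Big).
\end{equation}
We always take this version. Conversely, (\ref{eq:FK}) with
$f_u\in L^1(D_T)$ implies that $u$ is a renormalized solution.

\begin{uw}\label{uw:red}
We may assume that $\varphi=0$ and $\kappa=0$. Indeed, the right-hand
side of (\ref{eq:FK}) equals
$R(f_u+\mu+\delta_T\otimes\varphi+\nu)(z)$ for $s<T$ and $\varphi(x)$
for $s=T$. So we can add $\delta_T\otimes\varphi$ to $\mu$ and restore
the value $u(T,\cdot)=\varphi$ at the end. Next, integration by parts
in (\ref{eq:doob}) shows that $w=R\gamma$ iff
$e^{\kappa t}w=R(e^{\kappa t}\gamma-\kappa e^{\kappa t}w)$, for
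$w\in L^1(D_T)$. Thus multiplying $u,\mu,\nu$ by $e^{\kappa t}$
replaces $f$ by the nonincreasing function
$e^{\kappa t}f(t,x,e^{-\kappa t}y)-\kappa y$.
\end{uw}

\begin{tw}\label{tw:CD}
Under {\rm(H1), (H3)--(H5)}, problem {\rm(\ref{eq:pde})} with $\nu=0$
has a unique renormalized solution.
\end{tw}
\begin{proof}
Let $\varphi=0$ and $\kappa=0$. Adding $f(\cdot,0)$ to $\mu$, we may
also assume that $f(\cdot,0)=0$. Uniqueness is Proposition
\ref{stw:key} with $g=0$ and $\alpha=\beta=0$.

Let $f^k(z,y)=f(z,J)$ be the Yosida approximation of $f$, where $J$ is
the root of $J-f(z,J)/k=y$. This root lies between $0$ and $y$ and
moves monotonically to $y$ as $k$ grows. The function $f^k$ is
nonincreasing and $k$-Lipschitz in $y$, and
$(f^k)^\pm\le(f^l)^\pm\le f^\pm$ for $k\le l$. Also
$f^k(z,y_k)\to f(z,y)$ whenever $y_k\to y$. By (P1), $R$ has norm at
most $1/(2k)$ on $L^1(D_T;e^{2kt}m_1)$. So the contraction principle
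gives $u_k=R(\mu+g_k)$, where $g_k=f^k(\cdot,u_k)$.

We apply Proposition \ref{stw:key} with $(0,f^k)$ in place of $(f,g)$
and add the two inequalities. We take first $v=0$, $\alpha=\mu^-$,
$\beta=\mu^+$, and then $v=u_l$, $\alpha=g_l^+$, $\beta=g_l^-$ with
$l\ge k$. This gives
\[
|u_k|+R|g_k|\le R|\mu|,\qquad|u_k-u_l|\le R|g_l|-R|g_k|\quad\mbox{q.e.}
\]
Thus $R|g_k|$ increases to a q.e.\ finite limit, and $u_k$ converges
q.e.\ to some $u$. Then $g_k\to f_u$ a.e., so $R|f_u|\le R|\mu|$ by
Fatou's lemma and $f_u\in L^1(D_T)$ by Lemma \ref{lm:mass}(i).

It remains to pass to the limit in the equation. We have $|g_k|\le F$
a.e., where $F(z)=\sup\{|f(z,y)|:|y|\le R|\mu|(z)\}$. The paths of
$R|\mu|(\bX)$ are bounded, so $F$ is quasi-integrable by (H5). Hence
the stopping times $\sigma_j=T\wedge\inf\{t:\int_0^tF(\bX_r)\,dr\ge j\}$
are a.s.\ eventually equal to $T$. By (\ref{eq:doob}),
\[
\Big|u_k(z)-R\mu(z)-E_z\int_0^{\sigma_j}g_k(\bX_t)\,dt\Big|
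\le E_zR|g_k|(\bX_{\sigma_j})\le E_zR|\mu|(\bX_{\sigma_j}).
\]
The last term is $E_z(A^{|\mu|}_T-A^{|\mu|}_{\sigma_j})$. Letting
$k\to\infty$ and then $j\to\infty$, we get $u=R(\mu+f_u)$ q.e.\ by
dominated convergence.
\end{proof}

\section{Obstacle problem}

The following definition is that of \cite{KR}. We take Borel versions
of the barriers.

\begin{df}
A pair $(u,\nu)$ is a solution of OP$(\varphi,f+d\mu,h_1,h_2)$ if
\begin{enumerate}
\item[(a)] $f_u\in L^1(D_T)$, $\nu\in\MM$ and $h_1\le u\le h_2$ a.e.,
\item[(b)] (\ref{eq:FK}) holds for q.e.\ $z\in D_T$,
\item[(c)] for all quasi-c\`adl\`ag $h_1^*,h_2^*$ with
$h_1\le h_1^*\le u\le h_2^*\le h_2$ a.e., and for q.e.\ $z$,
\[
\int_0^{\zeta_T}(u-h_1^*)(\bX)_{t-}\,dA^{\nu^+}_t
=\int_0^{\zeta_T}(h_2^*-u)(\bX)_{t-}\,dA^{\nu^-}_t=0
\quad P_z\mbox{-a.s.}
\]
\end{enumerate}
In the problem with one barrier, OP$(\varphi,f+d\mu,h_1)$, we take
$h_2=+\infty$ and require that $\nu\ge0$.
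\end{df}

The separation conditions for one and for two barriers are as follows.
\begin{enumerate}
\item[(H6)] For some $\lambda\in\MM$ and $\phi\in L^1(D)$, the
renormalized solution $v$ of (\ref{eq:lin}) satisfies $v\ge h_1$ a.e.\
and $f_v^-\in L^1(D_T)$.
\item[(H6$'$)] For some $\lambda\in\MM$ and $\phi\in L^1(D)$, the
renormalized solution $v$ of (\ref{eq:lin}) satisfies
$h_1\le v\le h_2$ a.e.\ and $f_v\in L^1(D_T)$.
\end{enumerate}
In \cite{KR} it is also assumed that $\phi\ge\varphi$; we shall not
need this.

Conditions (a) and (c) do not depend on $u(T,\cdot)$. If the barriers
are multiplied by $e^{\kappa t}$ along with $u,\mu,\nu$, then
(a)--(c), the hypotheses and the form of the penalty terms are
preserved. So Remark \ref{uw:red} applies, and \emph{in the proofs we
assume that $\varphi=0$ and $\kappa=0$} unless we say otherwise.

\begin{stw}\label{stw:uniq}
Under {\rm(H1), (H3), (H4)}, {\rm OP}$(\varphi,f+d\mu,h_1,h_2)$ has at
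most one solution.
\end{stw}
\begin{proof}
Let $(u,\nu)$ and $(\bar u,\bar\nu)$ be solutions, and let $I$ be as
in Lemma \ref{lm:kato} for $w=u-\bar u$. Condition (c) for $u$ with
$h_1^*=u\wedge\bar u$, and for $\bar u$ with $h_2^*=u\vee\bar u$, gives
$\int I\,dA^{\nu^+}=\int I\,dA^{\bar\nu^-}=0$. Since also
$I\,dA^{f_u-f_{\bar u}}\le0$, the lemma yields $u\le\bar u$ q.e. By
symmetry $u=\bar u$ q.e., and then $\nu=\bar\nu$ by Lemma
\ref{lm:mass}(ii).
\end{proof}

In the next two propositions we assume (H1), (H3)--(H5) and (H6$'$),
with $\varphi=0$ and $\kappa=0$. Call a pair $(v,\gamma)$
\emph{admissible} if it satisfies (a) and (b), that is,
\[
\gamma\in\MM,\quad f_v\in L^1(D_T),\quad v=R(\mu+f_v+\gamma),\quad
h_1\le v\le h_2\ \mbox{ a.e.}
\]
By (H6$'$) and Proposition \ref{stw:lin}(i), there is an admissible
pair. For $n,m\ge1$ put
\[
g^{n,m}(z,y)=n(y-h_1(z))^--m(y-h_2(z))^+ .
\]
This function is nonincreasing in $y$, and its two terms are its
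positive and negative parts. For admissible $(v,\gamma)$ we have
$g^{n,m}_v=0$ and $|g^{n,m}(\cdot,y)|\le(n+m)|y-v|$. So Theorem
\ref{tw:CD} applies to $f+g^{n,m}$. It gives a unique function
$u_{n,m}$ such that
\begin{equation}\label{eq:pen}
\begin{gathered}
u_{n,m}=R(\mu+f_{u_{n,m}}+b_{n,m}-c_{n,m}),\\
b_{n,m}=n(u_{n,m}-h_1)^-,\qquad c_{n,m}=m(u_{n,m}-h_2)^+,
\end{gathered}
\end{equation}
and $b_{n,m}$, $c_{n,m}$, $f_{u_{n,m}}$ are integrable. Put
$U_{n,m}=Rb_{n,m}$ and $V_{n,m}=Rc_{n,m}$.

\begin{stw}\label{stw:conv}
The functions $u_{n,m}$ increase with $n$ and decrease with $m$, while
$U_{n,m}$ and $V_{n,m}$ increase with both. There is an admissible
pair $(u,\nu)$ such that, as $n,m\to\infty$,
\[
U_{n,m}\nearrow U:=R\nu^+,\qquad V_{n,m}\nearrow V:=R\nu^-,
\]
and $u_{n,m}\to u$ q.e.\ and in $\Lq$ for $1\le q<\frac{d+2}{d+1}$.
Moreover,
\begin{equation}\label{eq:err}
u-u_{n,m}\le U-U_{n,m},\qquad u_{n,m}-u\le V-V_{n,m}\quad\mbox{q.e.}
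\end{equation}
\end{stw}
\begin{proof}
Write $i=(n,m)$, and order the indices coordinatewise. We use
Proposition \ref{stw:key} for $u_i$ three times.

First, replace $f$ by $f-m(y-h_2)^+$ and take $g=n(y-h_1)^-$,
$v=u_{n+1,m}$, $\alpha=b_{n+1,m}$, $\beta=0$. Then (\ref{eq:key2})
gives $u_{n,m}\le u_{n+1,m}$. Monotonicity in $m$ is symmetric.

Second, take $g=g^i$ and an admissible pair $(v,\gamma)$, with
$\alpha=\gamma^+$, $\beta=\gamma^-$. Since $g^i_v=0$, we get
\begin{equation}\label{eq:bound}
U_i\le R\gamma^+,\qquad V_i\le R\gamma^-.
\end{equation}

Third, take $g=g^i$ and $v=u_j$ with $j\ge i$, and $\alpha=b_j$,
$\beta=c_j$. Since $(g^i)^\pm\le(g^j)^\pm$, we get
\begin{equation}\label{eq:cauchy}
\begin{aligned}
(u_j-u_i)^++R(f_{u_i}-f_{u_j})^+&\le U_j-U_i,\\
(u_i-u_j)^++R(f_{u_j}-f_{u_i})^+&\le V_j-V_i.
\end{aligned}
\end{equation}

Thus $U_i$ and $V_i$ increase to excessive functions $U$ and $V$. By
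(\ref{eq:bound}) and Lemma \ref{lm:mass}(iii), $U=R\nu_1$ and
$V=R\nu_2$ with $\nu_1,\nu_2\in\MM^+$. By (\ref{eq:cauchy}), $u_i$
converges q.e.\ to some $u$. Letting both coordinates of $j$ tend to
infinity and using Fatou's lemma, we obtain (\ref{eq:err}) and
\[
R|f_{u_i}-f_u|\le(U-U_i)+(V-V_i).
\]
By Lemma \ref{lm:mass}(i), the $L^1$ norms of $f_{u_i}-f_u$, $b_i$ and
$c_i$ are at most $\|\nu_1\|+\|\nu_2\|$. So $f_u\in L^1(D_T)$, and the
limit of (\ref{eq:pen}) is $u=R(\mu+f_u+\nu)$ with $\nu=\nu_1-\nu_2$.
Dividing the bounds on $b_{n,n}$ and $c_{n,n}$ by $n$ and using
Fatou's lemma shows that $h_1\le u\le h_2$ a.e. Convergence in $\Lq$
follows from the same bounds and Proposition \ref{stw:lin}(iii).

The pair $(u,\nu)$ is therefore admissible, and we may use it in
(\ref{eq:bound}). This gives $R\nu_1\le R\nu^+$, so
$\|\nu_1\|\le\|\nu^+\|$. As $\nu_1\ge\nu^+$, we conclude that
$\nu_1=\nu^+$ and $\nu_2=\nu^-$.
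\end{proof}

\begin{stw}\label{stw:min}
The pair $(u,\nu)$ satisfies {\rm(c)}.
\end{stw}
\begin{proof}
By symmetry it suffices to treat $\nu^+$. Let $h_1^*$ be as in (c), fix
$z$ outside an exceptional set, and put
$G_t=(u-h_1^*)(\bX_t)\one_{\{t<\zeta_T\}}$. The process $\bX$ spends no
time in an $m_1$-null set and $G$ is right continuous, so $G\ge0$.
Write $U_n=U_{n,n}$. For rational $r\ge0$ and $\varepsilon\in(0,1)$ let
\begin{align*}
\tau&=\inf\{t\ge r:G_t\le\varepsilon U(\bX_t)\},\\
\rho&=\tau\wedge\inf\{t\ge r:U_n(\bX_t)\le(1-\varepsilon)U(\bX_t)\}.
\end{align*}
These are bounded stopping times. At almost every point where
$b_{n,n}>0$ we have $u_{n,n}<h_1\le h_1^*$, and so $u-h_1^*<U-U_n$ by
(\ref{eq:err}). On $[r,\rho)$, however,
$G>\varepsilon U(\bX)>(U-U_n)(\bX)$. Hence
$\int_r^\rho b_{n,n}(\bX_t)\,dt=0$, and by (\ref{eq:doob}),
$E_zU_n(\bX_r)=E_zU_n(\bX_\rho)$. Furthermore,
\[
U_n(\bX_\rho)\le(1-\varepsilon)U(\bX_\rho)+\varepsilon U(\bX_\tau).
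\]
This holds on $\{\rho<\tau\}$ by right continuity, and on
$\{\rho=\tau\}$ because $U_n\le U$. Since $U(\bX)$ is a
supermartingale,
\[
E_zU_n(\bX_r)\le(1-\varepsilon)E_zU(\bX_r)+\varepsilon E_zU(\bX_\tau).
\]
Letting $n\to\infty$ gives $E_zU(\bX_r)\le E_zU(\bX_\tau)$. By
(\ref{eq:doob}), this means that $A^{\nu^+}_\tau=A^{\nu^+}_r$ a.s.

So, almost surely, $dA^{\nu^+}$ charges none of the countably many
intervals $(r,\tau]$. Suppose that $0<t\le\zeta_T$, $t<\zeta$ and
$G_{t-}>0$. The path of $U(\bX)$ is bounded, so for some rational
$r<t$ and $\varepsilon$ we have $G>\varepsilon U(\bX)$ on $[r,t)$. Then
$t\in(r,\tau]$. As $A^{\nu^+}$ does not jump at $\zeta$, it follows
that $\int_0^{\zeta_T}G_{t-}\,dA^{\nu^+}_t=0$.
\end{proof}

We can now prove the two existence theorems of \cite{KR}. In their
statements $\varphi$ and $\kappa$ are again arbitrary, and $q$ is any
number in $[1,\frac{d+2}{d+1})$.

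\begin{tw}\label{tw:one}
Assume {\rm(H1), (H3)--(H6)}.
\begin{enumerate}
\item[\rm(i)] {\rm OP}$(\varphi,f+d\mu,h_1)$ has a unique solution
$(u,\nu)$. The function $u$ is a renormalized solution of
{\rm(\ref{eq:pde})}, is of class {\rm(FD)} and belongs to
$\mathcal T^{0,1}_2\cap\Lq$. Moreover, $u\in\mathcal{FD}^r$ and
$\nabla u\in FM^r$ for $r\in(0,1)$.
\item[\rm(ii)] Let $u_n$ be the renormalized solution of
{\rm(\ref{eq:pde})} with $\nu$ replaced by $\nu_n=n(u_n-h_1)^-$. Then
$u_n\nearrow u$ q.e., $u_n\to u$ in $\Lq$ and $\nu_n\to\nu$ weakly.
\end{enumerate}
\end{tw}
\begin{proof}
Write the function in (H6) as $v=R\gamma$ with $\gamma\in\MM$. Then
$v^+=R\gamma^+-(R\gamma^+\wedge R\gamma^-)$ is also the potential of an
element of $\MM$, by Lemma \ref{lm:mass}(iii). Moreover, $v^+\ge h_1$
a.e., and $f_{v^+}=f_v\wedge f(\cdot,0)$ is integrable. So (H6$'$)
holds with $h_2=+\infty$, and Propositions
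\ref{stw:uniq}--\ref{stw:min} apply. Here $c_{n,m}=0$, so $\nu^-=0$ and
$u_{n,m}=u_n$. Since $R\nu_n\nearrow R\nu$, Lemma \ref{lm:mass}(ii)
gives $\nu_n\to\nu$ weakly. The regularity of $u$ follows from
Proposition \ref{stw:lin}; restoring $u(T,\cdot)=\varphi$ only changes
$u(\bX)$ at time $T-s$, by an integrable random variable.
\end{proof}

\begin{tw}\label{tw:two}
Assume {\rm(H1), (H3)--(H5), (H6$'$)}.
\begin{enumerate}
\item[\rm(i)] {\rm OP}$(\varphi,f+d\mu,h_1,h_2)$ has a unique solution
$(u,\nu)$, and $u$ has all the properties listed in Theorem
{\rm\ref{tw:one}(i)}.
\item[\rm(ii)] Suppose that $A^\mu$ is continuous, $h_1,h_2$ are
quasi-continuous and $h_1(T,\cdot)\le\varphi\le h_2(T,\cdot)$ a.e.\ on
$D$. Then $u$ is quasi-continuous.
\item[\rm(iii)] Let $u_{n,m}$ be the renormalized solution of
{\rm(\ref{eq:pde})} with $\nu$ replaced by
$n(u_{n,m}-h_1)^--m(u_{n,m}-h_2)^+$. Then $u_{n,m}\to u$ q.e.\ and in
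$\Lq$ as $n,m\to\infty$, in particular along $n=m$.
\item[\rm(iv)] Let $(\underline u_m,\underline\beta_m)$ be the solution
of {\rm OP}$(\varphi,\underline f_m+d\mu,h_1)$, where
$\underline f_m(z,y)=f(z,y)-m(y-h_2(z))^+$, and let
$\underline\gamma_m=m(\underline u_m-h_2)^+$. Then
$\underline u_m\searrow u$ q.e.\ and $\underline u_m\to u$ in $\Lq$.
The measures $\underline\beta_m$ increase to $\nu^+$ in total
variation, hence setwise, and $\underline\gamma_m\to\nu^-$ weakly.
\end{enumerate}
\end{tw}
\begin{proof}
Assertions (i) and (iii) are contained in Propositions \ref{stw:lin}
and \ref{stw:uniq}--\ref{stw:min}.

(iv) Theorem \ref{tw:one} applies to $\underline f_m$, and the
corresponding penalized solutions are $u_{n,m}$, $n\ge1$. Thus, as
$n\to\infty$, we have $u_{n,m}\nearrow\underline u_m$ q.e.\ and in
$\Lq$, $b_{n,m}\to\underline\beta_m$ weakly,
$U_{n,m}\nearrow R\underline\beta_m$ and
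$c_{n,m}\nearrow\underline\gamma_m$. The assertions on $\underline u_m$
now follow from (iii) and the monotonicity of $u_{n,m}$ in $m$. This
monotonicity also gives $b_{n,m}\le b_{n,m+1}$, so
$\underline\beta_m\le\underline\beta_{m+1}$. Finally,
\[
R\underline\beta_m=\sup_nU_{n,m}\nearrow R\nu^+,\qquad
R\underline\gamma_m=\sup_nV_{n,m}\nearrow R\nu^-.
\]
By Lemma \ref{lm:mass}(ii), $\underline\beta_m\to\nu^+$ and
$\underline\gamma_m\to\nu^-$ weakly. An increasing sequence of measures
which converges weakly converges in total variation.

(ii) Here we use the original data. Let $s<T$ and $Y=u(\bX)$. By
(\ref{eq:FK}), (\ref{eq:doob}) and (P5), the process
$Y+A^{f_u}+A^\mu+A^\nu$ is a continuous martingale on $[0,T-s]$. Hence
$\Delta Y=-\Delta A^\nu$. We also have $h_1(\bX)\le Y$ on
$[0,T-s]\cap[0,\zeta)$, by right continuity before $T-s$ and by the
assumption on $\varphi$ at $T-s$. Suppose that $\Delta Y_t<0$. Then
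$\Delta A^{\nu^+}_t>0$, so $t<\zeta$, and (c) with
$h_1^*=h_1\vee(u-1)$ gives $Y_{t-}=h_1(\bX_t)\le Y_t$. This is a
contradiction. Positive jumps are excluded in the same way, so $Y$ is
continuous on all of $[0,T-s]$.
\end{proof}

\begin{uw}
Theorem \ref{tw:two} corrects two slips in the statement given in the
arXiv version of \cite{KR}. In (iii) the upper penalty is printed there
with $(u_n-h_2)^-$ in place of $(u_n-h_2)^+$. In (iv) the measures
$\underline\beta_m$ are said to decrease, whereas they increase (as in
the analogous statement in \cite{Kl:JEE}). The sequence need not be
constant. Take $h_1=h_2=0$, $f=0$, $\varphi=0$ and
$\mu=\delta_{T/2}\otimes dx-m_1$, so that $u=0$ and $\nu^+=m_1$. If
$\underline\beta_m$ were equal to $m_1$, then
$\underline u_m(z)=e^{-m(T/2-s)}P_z(\zeta>T/2-s)$ would be positive for
$s<T/2$, contrary to (c).
\end{uw}

\end{document}
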